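\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\h}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PQSym}{\mathbf{PQSym}}
\newcommand{\tdelta}{\tilde{\Delta}}
\DeclareMathOperator{\Park}{Park}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Vect}{Vect}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Ordered forests, parking functions and linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. We give a short proof, valid over every field, of Foissy's isomorphism between the Hopf algebras of ordered forests and of parking functions. It rests on a triangularity criterion and on a lemma about pairs of linear maps.\\

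AMS CLASSIFICATION. 05C05, 16T30.

\tableofcontents

\section*{Introduction}

Admissible cuts define a Hopf algebra on rooted forests \cite{CK}, which has several non-commutative relatives. Among them are the Hopf algebras $\h_p^\D$ of planar forests decorated by a set $\D$ \cite{Fplanar,Holtkamp}, $\h_o$ of ordered forests and $\h_{ho}$ of heap-ordered forests \cite{FU}. The last one is isomorphic \cite{FU} to the Hopf algebra $\FQSym$ of permutations \cite{MR}, which Novelli and Thibon enlarged to a Hopf algebra $\PQSym$ of parking functions \cite{NT}. Foissy proved in \cite{Fpark} that, over any field and for suitable graded sets $\D_o$ and $\D_{ho}$, there are isomorphisms of graded Hopf algebras
$$\h_o\simeq \h_p^{\D_o}\simeq\PQSym,\hspace{1cm}\h_{ho}\simeq \h_p^{\D_{ho}}\simeq\FQSym.$$
His proof equips each of these objects with a second product and a splitting of the coproduct, checks the axioms of a $Dup$-$Dend$ bialgebra, and establishes a rigidity theorem for such bialgebras.

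A second route is given in \cite{Ffree}. There Foissy shows that, in characteristic $\neq 2$, a free and cofree Hopf algebra is determined by its Poincar\'e-Hilbert series. He constructs non-degenerate symmetric Hopf pairings, reduces them to a normal form, and builds an isometry. This applies to $\h_o$ once $\h_o$ is known to be cofree, a fact for which \cite{Ffree} relies on the rigidity theorem of \cite{Fpark}.\\

The purpose of this text is to prove all the isomorphisms above, over any field, with neither $Dup$-$Dend$ bialgebras nor Hopf pairings. There are two steps. First, all these Hopf algebras are free and cofree for the same reason: a certain matrix is unitriangular when sorted by the degree of the first irreducible factor. Second, in a free and cofree Hopf algebra, the degrees $<n$ determine the kernel of the product in degree $n$, the image of the coproduct in degree $n$, and the composite of these two maps. A choice of bases then extends any isomorphism from the degrees $<n$ to degree $n$. We take from the literature only the definitions of the Hopf algebras and the classical enumeration of forests and parking functions.

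Several ingredients have earlier sources. The statement of theorem \ref{rigid} in characteristic $\neq2$, the induction on the degree, and the splitting of a homogeneous component into four parts come from \cite{Ffree}. The grafting $\nwarrow$ comes from \cite{Fpark}, where a triangularity argument close to ours is applied to planar forests. Leading-term proofs of freeness are classical; see \cite{PR} for $\FQSym$. The freeness of $\h_o$ \cite{Fpark} and, in characteristic $0$, the freeness and cofreeness of $\PQSym$ \cite{NT} are known, and are reproved here. What we add is the proof of theorem \ref{rigid} without pairings, which covers characteristic $2$, and a uniform verification of its hypotheses, including a direct proof that $\h_o$ is cofree.

The first section recalls the definitions. The second one contains the freeness criterion and the isomorphism theorem, and the third one applies them to forests and to parking functions.\\

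{\bf Notations.}
\begin{enumerate}
\item The base field $K$ is arbitrary. Graded sets are finite in each degree, and graded spaces are finite-dimensional in each degree. We write $|x|$ for the degree, $f_X$ for the generating series of a graded set $X$, and $A^*$ for the graded dual of $A$. The subscript $+$ denotes the part of positive degree.
\item A graded connected algebra $A$ is {\it free} if it is the tensor algebra of a graded subspace $V\subseteq A_+$. By induction on the degree, this is equivalent to the bijectivity of the product $V\otimes A\longrightarrow A_+$. The opposite of a free algebra is free.
\item A graded connected Hopf algebra $H$ is {\it cofree} if the algebra $H^*$ is free. For $x\in H_+$, we put $\tdelta(x)=\Delta(x)-x\otimes1-1\otimes x$.
\end{enumerate}

\section{Hopf algebras of forests and of words}

\subsection{Three families of forests}

An {\it ordered forest} is a rooted forest $F$ whose vertex set $V(F)$ is totally ordered, taken up to isomorphism. The empty forest is denoted by $1$. Any $S\subseteq V(F)$ induces an ordered forest $F_{\mid S}$. We call $S$ a {\it trunk} if every ancestor of a vertex of $S$ lies in $S$; trunks are the root parts of admissible cuts. The product $FG$ is the disjoint union, with the vertices of $F$ placed before those of $G$, and the coproduct is
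$$\Delta(F)=\sum_{S\text{ trunk of }F}F_{\mid V(F)\setminus S}\otimes F_{\mid S}.$$
These formulas define a graded connected Hopf algebra on the span of each of the following families \cite{Fplanar,FU}.
\begin{enumerate}
\item The family $\F_o$ of all ordered forests, graded by the number of vertices, spans $\h_o$. It has $(n+1)^{n-1}$ elements of degree $n$, by Cayley's formula.
\item The family $\F_{ho}$ of {\it heap-ordered} forests, in which each non-root vertex is greater than its parent, spans $\h_{ho}$. It has $n!$ elements of degree $n$, since the $i$-th vertex is a root or has one of $i-1$ possible parents.
\item Let $\D$ be a graded set with no element of degree $0$. The family $\F_p^\D$ of planar forests with vertices decorated by $\D$ spans $\h_p^\D$. The degree is the sum of the degrees of the decorations, and the operations preserve the decorations. As in \cite{FNT}, we order the vertices depth-first: trees are read from left to right, and a root is read before its subtrees.
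\end{enumerate}

For non-empty $F$, let $F\nwarrow G$ be obtained from $FG$ by making the greatest vertex of $F$ the parent of every root of $G$. We put $1\nwarrow G=G$. If $G\neq1$, the greatest vertex of $F\nwarrow G$ is that of $G$, so $\nwarrow$ is associative, with unit $1$. Each of the three families is stable under $\nwarrow$; in the planar case, the greatest vertex is the rightmost leaf.\\

{\bf Examples.} Let us write an ordered forest as the list of the parents of its vertices $1,\ldots,n$, with $0$ for a root. Then $[20][00]=[2000]$, $[20]\nwarrow[00]=[2022]$, and
$$\tdelta([001])=[00]\otimes[0]+[01]\otimes[0]+[0]\otimes[00]+[0]\otimes[01].$$

\subsection{Parking functions and permutations}

All words are on the alphabet $\{1,2,\ldots\}$, and the degree of a word is its length. We write $w.w'$ for the concatenation, $w[k]$ for the word $w$ with $k$ added to each letter, and $a*w=a.(w[\,|a|\,])$. The law $*$ is associative.

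Let $d(w)$ be the least $i\geq1$ such that $w$ has fewer than $i$ letters $\leq i$. Then $d(w)\leq|w|+1$, and $w$ is a {\it parking function} if equality holds. There are $(n+1)^{n-1}$ parking functions of length $n$ \cite[exercise 5.49]{Stanley}. The parking function $\Park(w)$ is obtained from $w$ by repeating the following step as long as $d(w)\leq|w|$: subtract $1$ from all the letters greater than $d(w)$.

The Hopf algebra $\PQSym$ \cite{NT} has the parking functions as a basis. The product $ab$ is the sum of the shuffles of $a$ and $b[\,|a|\,]$, and
$$\Delta(a)=\sum_{a=w.w'}\Park(w)\otimes\Park(w').$$
The permutations, which are the parking functions with no repeated letter, span the Hopf subalgebra $\FQSym$.

\begin{lemma}\label{park}
Let $a$ be a parking function, $w$ a word and $k\geq0$. Then $a*w$ is a parking function if, and only if, $w$ is one. Moreover, $\Park(a*w)=a*\Park(w)$ and $\Park(a[k])=a$.
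\end{lemma}

\begin{proof} For $i\leq|a|$, the word $a*w$ has at least $i$ letters $\leq i$. For $i\geq1$, its letters $\leq|a|+i$ are all the letters of $a$ and the shifts of the letters $\leq i$ of $w$. So $d(a*w)=|a|+d(w)$. This gives the first assertion, and shows that each step of the algorithm on $a*w$ is the corresponding step on $w$. Finally, if $a$ is non-empty and $k\geq1$, then $d(a[k])=1$, and one step turns $a[k]$ into $a[k-1]$. \end{proof}

\section{Free and cofree Hopf algebras}

\subsection{A criterion for freeness}

A {\it graded monoid} is a graded set $X$ with an associative law $*$ which adds degrees, and whose unit is the only element of degree $0$. An element of $X_+$ is {\it irreducible} if it is not a product of two elements of $X_+$.

\begin{lemma}\label{crit}
Let $A$ be a graded connected algebra with a homogeneous basis $X$. Let $*$ be a graded monoid law on $X$, with set of irreducible elements $I$. Assume that, for all $u,u'\in I$ and $v,v'\in X$ with $|u'|\leq|u|$,
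\begin{equation}\label{T}
\text{the coefficient of $u'*v'$ in $uv$ is }
\begin{cases}1&\text{if }(u,v)=(u',v'),\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $(u,v)\longmapsto u*v$ is a bijection from $I\times X$ to $X_+$, and $A$ is free.
\end{lemma}

\begin{proof} The map is onto, because a left factor of least positive degree is irreducible. If $u*v=u'*v'$ with $u,u'\in I$ and $|u'|\leq|u|$, this element has coefficient $1$ in $uv$, so $(u,v)=(u',v')$ by (\ref{T}). Hence the map is bijective.

Now consider the product $\Vect(I)\otimes A\longrightarrow A_+$ in a fixed degree. Take the bases $(u\otimes v)$ and $(u*v)$, with the pairs $(u,v)$ listed by increasing $|u|$. By (\ref{T}), the matrix is unitriangular, so it is invertible. \end{proof}

\subsection{An isomorphism theorem}

\begin{lemma}\label{lin}
Let $T\stackrel{m}{\longrightarrow}E\stackrel{\delta}{\longrightarrow}T$ and $T\stackrel{m'}{\longrightarrow}E'\stackrel{\delta'}{\longrightarrow}T$ be linear maps between finite-dimensional spaces, such that
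$$\dim E=\dim E',\hspace{.5cm}\Ker m=\Ker m',\hspace{.5cm}\Img\delta=\Img\delta',\hspace{.5cm}\delta m=\delta'm'.$$
There is an isomorphism $\phi:E\longrightarrow E'$ such that $\phi m=m'$ and $\delta'\phi=\delta$.
\end{lemma}

\begin{proof} Put $\beta=\delta m$. Let $(s_i)$ be a basis of a complement of $\Ker m$ in $\Ker\beta$, and let $(t_j)$ be a basis of a complement of $\Ker\beta$ in $T$. Complete the independent vectors $m(s_i)$ into a basis of $\Ker\delta$ by vectors $z_k$. Complete the independent vectors $\beta(t_j)$ into a basis of $\Img\delta$ by vectors $w_l$, and choose $e_l\in E$ with $\delta(e_l)=w_l$. Then $(m(s_i),z_k,m(t_j),e_l)$ is a basis of $E$.

By hypothesis, the same $s_i$, $t_j$, $w_l$ can be used for $E'$, and give a basis $(m'(s_i),z'_k,m'(t_j),e'_l)$. As $\dim E=\dim E'$, there are as many $z'_k$ as $z_k$. Let $\phi$ send the first basis to the second. Then $\phi m=m'$ on $\Ker m$, on the $s_i$ and on the $t_j$, and $\delta'\phi=\delta$ on each basis vector. \end{proof}

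\begin{theo}\label{rigid}
Let $H$ and $H'$ be graded connected Hopf algebras over $K$, both free and cofree, with $\dim H_n=\dim H'_n$ for all $n$. Then they are isomorphic as graded Hopf algebras.
\end{theo}

\begin{proof} For $n\geq1$, put $T_n=\bigoplus_{0<i<n}H_i\otimes H_{n-i}$. Let $m_n:T_n\longrightarrow H_n$ be the product and let $\delta_n:H_n\longrightarrow T_n$ be the restriction of $\tdelta$. We make three observations.
\begin{enumerate}
\item {\it $\Ker m_n$ is spanned by the elements $xy\otimes z-x\otimes yz$ of degree $n$, with $x,y,z\in H_+$ homogeneous.} These elements lie in $\Ker m_n$. Let $V$ be a graded space which freely generates $H$. As $H_+=V+VH_+$, any element of $T_n$ is congruent modulo their span to an element of $V\otimes H_+$, on which the product is injective.
\item {\it $\Img\delta_n$ is the kernel of $\tdelta\otimes Id-Id\otimes\tdelta$ on $T_n$.} Indeed, $\Img\delta_n$ is the annihilator of the kernel of the transpose of $\delta_n$. This transpose is the product of the free algebra $H^*$, to which the first point applies.
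\item {\it For $x\otimes y\in T_n$, $\delta_nm_n(x\otimes y)$ is the component of $\Delta(x)\Delta(y)$ in $T_n$.} This is the multiplicativity of $\Delta$. In this component, each of the two tensor factors is a product of degree $<n$.
\end{enumerate}
So $\Ker m_n$, $\Img\delta_n$ and $\delta_nm_n$ are given by formulas involving only the $m_k$ and $\delta_k$ with $k<n$. The same formulas hold in $H'$.

We construct linear bijections $\phi_n:H_n\longrightarrow H'_n$ by induction, starting from $\phi_0(1)=1$. Assume that $\phi_0,\ldots,\phi_{n-1}$ are defined and respect the products and coproducts in degrees $<n$. They identify $T_n$ with $T'_n$, and under this identification
$$\Ker m_n=\Ker m'_n,\hspace{.5cm}\Img\delta_n=\Img\delta'_n,\hspace{.5cm}\delta_nm_n=\delta'_nm'_n.$$
Lemma \ref{lin} gives a bijection $\phi_n$ which respects the product and the coproduct in degree $n$. The sum of the $\phi_n$ is an isomorphism of graded bialgebras, hence of Hopf algebras. \end{proof}

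\section{The isomorphisms}

\subsection{Application to forests}

\begin{prop}\label{forests}
The Hopf algebras $\h_o$, $\h_{ho}$ and $\h_p^\D$ are free and cofree.
\end{prop}

\begin{proof} Let $\F$ be one of the three families and let $H$ be its span. We check (\ref{T}) twice. In both cases, $u$ and $u'$ are irreducible for the law under consideration, and $|u'|\leq|u|$. Recall that the restrictions of an element of $\F$ to a trunk and to its complement belong to $\F$, and that every vertex has positive degree.\\

{\it Freeness.} Take $A=H$, and take for $*$ the product itself. Suppose that $uv=u'v'$. In this forest, $V(u)$ and $V(u')$ are initial segments, so $V(u')\subseteq V(u)$. No edge joins $V(u')$ to its complement, so $u=u'w$ for some $w\in\F$. As $u$ is irreducible, $w=1$, and $(u,v)=(u',v')$.\\

{\it Cofreeness.} Take for $A$ the opposite algebra of $H^*$, with the dual basis indexed by $\F$, and take for $*$ the law $\nwarrow$. Put $F=u'\nwarrow v'$. The coefficient in (\ref{T}) counts the trunks $S$ of $F$ such that $F_{\mid S}=u$ and $F_{\mid V(F)\setminus S}=v$. Let $S$ be such a trunk. If $S$ meets $V(v')$, it contains the greatest vertex of $u'$, which is an ancestor of all the vertices of $v'$. Then
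$$u=F_{\mid S\cap V(u')}\nwarrow F_{\mid S\cap V(v')}$$
with two non-empty factors, which contradicts the irreducibility of $u$. So $S\subseteq V(u')$, and $|u|\geq|u'|$ forces $S=V(u')$. Hence $(u,v)=(u',v')$. Conversely, in this case $V(u')$ is such a trunk, so the coefficient is $1$. \end{proof}

We now describe the decorations. Let $\D_o$ (respectively $\D_{ho}$) be the set of elements of $\F_o$ (respectively $\F_{ho}$) which are irreducible both for the product and for $\nwarrow$, graded by the number of vertices. For example, the elements of $\D_o$ of degree $\leq2$ are $[0]$ and $[20]$, and those of $\D_{ho}$ of degree $\leq3$ are $[0]$ and $[001]$.

\begin{lemma}\label{series}
Let $(\F,\D)$ be $(\F_o,\D_o)$ or $(\F_{ho},\D_{ho})$. Then $\F$ and $\F_p^\D$ have the same generating series.
\end{lemma}

\begin{proof} Let $C\subseteq\F_+$ be the set of forests which are irreducible for the product. A non-empty forest lies outside $C$ exactly when some proper non-empty initial segment of its vertices is joined to its complement by no edge. In $u\nwarrow v$, with $u\neq1$, the greatest vertex of $u$ and the vertices of $v$ form a connected final segment. So $u\nwarrow v$ and $u$ have the same initial segments of this kind, and $u\nwarrow v\in C$ if, and only if, $u\in C$.

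Both laws satisfy (\ref{T}), by the preceding proof. By lemma \ref{crit}, the product is a bijection $C\times\F\longrightarrow\F_+$, and $\nwarrow$ restricts to a bijection $\D\times\F\longrightarrow C$. Hence $f=f_\F$ satisfies
$$f=1+f_\D f^2.$$
The series of $\F_p^\D$ satisfies the same equation, since a non-empty decorated planar forest is given by the decoration of its first root, the forest above this root, and the forest of the other trees. As $f_\D(0)=0$, this equation determines the coefficients of $f$ recursively. \end{proof}

\subsection{Application to parking functions}

\begin{prop}\label{words}
The Hopf algebras $\PQSym$ and $\FQSym$ are free and cofree.
\end{prop}

\begin{proof} Let $H$ be one of them and let $X$ be its basis. By lemma \ref{park}, $X$ is a graded monoid for the shifted concatenation $*$. We check (\ref{T}) for $H$ and for $H^*$. Let $u,u'$ be irreducible, with $j=|u'|\leq k=|u|$. We may assume that $|u|+|v|=|u'|+|v'|$, as (\ref{T}) is trivial otherwise.\\

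{\it Freeness.} The coefficient counts the shuffles of $u$ and $v[k]$ which are equal to $u'*v'$. The first $j$ letters of $u'*v'$ are $\leq j$, and its other letters are $>j$. All the letters of $v[k]$ are $>j$. So, in such a shuffle, the first $j$ letters come from $u$, and $u=u'*w$ for some word $w$. By lemma \ref{park}, $w$ is a parking function, and it has no repeated letter if $u$ has none; so $w\in X$. As $u$ is irreducible, $w$ is empty. Hence $u=u'$, the shuffle is the concatenation $u*v$, and $v=v'$. Conversely, if $(u,v)=(u',v')$, the concatenation is such a shuffle, so the coefficient is $1$.\\

{\it Cofreeness.} For the dual basis of $H^*$, the coefficient is that of $u\otimes v$ in $\Delta(u'*v')$. Only the cut after the $k$-th letter can contribute. Write $v'=w.w'$ with $|w|=k-j$. By lemma \ref{park}, this cut gives
$$\big(u'*\Park(w)\big)\otimes\Park(w'[j]).$$
If $k>j$, the left factor is reducible, so it is not $u$, and the coefficient is $0$. If $k=j$, this term is $u'\otimes v'$. In both cases (\ref{T}) holds. \end{proof}

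In degree $n$, both $\h_o$ and $\PQSym$ have dimension $(n+1)^{n-1}$, and both $\h_{ho}$ and $\FQSym$ have dimension $n!$. Together with lemma \ref{series} and propositions \ref{forests} and \ref{words}, theorem \ref{rigid} now gives the main result of \cite{Fpark}.

\begin{cor}
Over any field, there are isomorphisms of graded Hopf algebras
$$\h_o\simeq\h_p^{\D_o}\simeq\PQSym\hspace{.5cm}\text{and}\hspace{.5cm}\h_{ho}\simeq\h_p^{\D_{ho}}\simeq\FQSym.$$
\end{cor}

{\bf Remark.} These isomorphisms depend on the bases chosen in lemma \ref{lin}. For $\h_o\longrightarrow\PQSym$, one may begin with
$$[0]\longmapsto(1),\hspace{.5cm}[00]\longmapsto(12)+(21),\hspace{.5cm}[01]\longmapsto(12),\hspace{.5cm}[20]\longmapsto(11).$$
The proof of theorem \ref{rigid} shows that any isomorphism given in low degrees extends to all degrees. The auxiliary $Dup$-$Dend$ structures of \cite{Fpark} need not be preserved, and their rigidity theorem is neither used nor reproved here.

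\end{document}
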